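\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}

\title{On one-sided cancellativity and the rigidity of power semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a left cancellative semigroup and $K$ an arbitrary semigroup. We prove that, unless $H$ is a right zero semigroup, every isomorphism between the large (or the finitary) power semigroups of $H$ and $K$ restricts to an isomorphism from $H$ onto $K$. Li, Tringali, and Wang obtained this conclusion when both semigroups are cancellative on both sides. It follows that every left or right cancellative semigroup, and in particular every group, is determined among all semigroups by its finitary power semigroup.

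We then show that these isomorphisms preserve the size of every finite set, unless $H$ is the direct product of a finite group and a non-trivial right zero semigroup. Both lists of exceptions are exact. Finally, if $H$ is cancellative, then every isomorphism of the large power semigroups preserves the cardinality of all sets, finite or infinite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The non-empty subsets of a semigroup $S$ can be multiplied by the rule
\[
XY := \{xy : x \in X,\ y \in Y\}.
\]
The resulting semigroup $\PP(S)$ is the \evid{large power semigroup} of $S$, and its finite members make up the \evid{finitary power semigroup} $\PP_\fin(S)$.

How much of $S$ can be recovered from $\PP(S)$ is a problem that goes back to Tamura and Shafer~\cite{TS}. Non-isomorphic semigroups can have isomorphic large power semigroups~\cite{Mog}, even when they are finite~\cite{LTW-finite}, so some hypothesis is needed. Here we put all hypotheses on one of the two semigroups, in the spirit of~\cite{Li-Tri, Liu-Tri-groups}, and consider three questions.

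\begin{questions}\label{que:main}
Let $H$ be a given semigroup, let $K$ be an arbitrary semigroup, and let $\Phi$ be an isomorphism $\PP(H) \to \PP(K)$ or $\PP_\fin(H) \to \PP_\fin(K)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{que:1} Must $K$ be isomorphic to $H$?
\item\label{que:2} Must $\Phi$ map the singletons of $H$ onto the singletons of $K$?
\item\label{que:3} Must $|\Phi(X)| = |X|$ for every $X$?
\end{enumerate}
\end{questions}

A positive answer to \ref{que:3} gives one to \ref{que:2}, and this in turn gives one to \ref{que:1}.

Much of the earlier work restricts $K$ as well as $H$. For large power semigroups, the answer to \ref{que:2} is positive if both are groups~\cite{Sha} or, more generally, inverse semigroups~\cite{Liu-Tri-inverse}, and also if both are completely simple but not left or right zero semigroups (see~\cite[Proposition~4.1]{YZ}). Tringali~\cite{Tri} dealt with pairs of cancellative commutative semigroups. The result closest to ours is due to Li, Tringali, and Wang~\cite[Theorem~3.2]{LTW}, who answered \ref{que:2}, in the large and in the finitary case, when $H$ and $K$ are both cancellative.

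For arbitrary $K$, Damele and Loi~\cite{DL} answered \ref{que:1} for the large power semigroup of any monoid, extending results on groups and numerical monoids from~\cite{Li-Tri, Liu-Tri-groups}. Together with~\cite{LTW}, their theorem settles \ref{que:2} for the large power semigroup of a cancellative monoid. They also showed that \ref{que:2} fails for monoids in general. Their method needs an identity element and infinite subsets. In the finitary case, Liu and Tringali~\cite{Liu-Tri-groups} answered \ref{que:1} for the additive subgroups of $\mathbb Q$ by means of the Evertse--Schlickewei--Schmidt theorem, and left the case of other groups open. As for \ref{que:3}, results of this type for a different construction, the monoid of finite sets containing the identity, appear in the work of Peng and Deng~\cite{PD}.

We assume only that $H$ is \emph{left} cancellative. We prove that the answer to \ref{que:2} is positive unless $H$ is a right zero semigroup (Theorem~\ref{thm:singletons}), and deduce that the finitary form of \ref{que:1} holds with no exception (Corollary~\ref{cor:powers}). We then answer \ref{que:3} positively for finite sets, unless $H$ is the product of a finite group and a non-trivial right zero semigroup, and for all sets when $H$ is cancellative (Theorem~\ref{thm:cardinalities}). We do not settle \ref{que:3} for infinite sets when $H$ is cancellative on one side only.

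Like the authors of~\cite{Li-Tri, Liu-Tri-groups, LTW}, we count solutions of equations. The main additional ingredient is that, over any semigroup, the number of solutions $Z$ of $AZ = AX$ can only grow when $X$ is enlarged (Lemma~\ref{lem:monotone}). An isomorphism may destroy an inclusion, but it retains the inequalities that the inclusion implies. We can therefore compare the subsets of $H$ with those of $K$ while knowing nothing about $K$.

We work in the generality of~\cite{LTW}. Call a subsemigroup $\D$ of $\PP(S)$ \evid{admissible} if it is closed under binary unions and under taking non-empty subsets, and the union of its members is $S$. The last condition is a normalization, since $S$ can be replaced by that union. Both $\PP_\fin(S)$ and $\PP(S)$ are admissible, and every admissible subsemigroup lies between them. The following examples show that our exceptions cannot be avoided.

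\begin{example}\label{ex:right-zero}
Let $H$ be a \evid{right zero} semigroup, so that $xy = y$ for all $x, y \in H$. Every admissible $\D \subseteq \PP(H)$ is again right zero, and hence every permutation of $\D$ is an automorphism. If $|H| \ge 2$, then some of these do not preserve singletons.
\end{example}

\begin{example}\label{ex:right-group}
Let $H = G \times R$, where $G$ is a finite group, $R$ is a right zero semigroup, and both are non-trivial. Let $G$ act on $H$ by left multiplication on the first coordinate, and let $\pi \colon H \to G$ be the projection. Then $AZ = \pi(A)Z$ for all $A, Z \subseteq H$. Pick distinct $r, s \in R$, and put
\[
X := (G \times \{r\}) \cup \{(1,s)\}
\quad\text{and}\quad
Y := X \setminus \{(1,r)\}.
\]
The $2|G|$ sets $gX$ and $gY$ with $g \in G$ are distinct, and they all project onto $G$. Given an admissible $\D \subseteq \PP(H)$, let $\sigma$ be the permutation of $\D$ that exchanges $gX$ with $gY$ for every $g$ and fixes all other sets. Then $\sigma$ preserves projections and commutes with the action of $G$.

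If $S \subseteq G$ and $|S| \ge 2$, then $SgX = SgY$ for every $g$. Moreover, $\sigma$ fixes $SZ$ for every $Z \in \D$, because $SZ$ cannot meet $G \times \{s\}$ in exactly one point. Hence $\sigma(AZ) = \pi(A)\sigma(Z) = \sigma(A)\sigma(Z)$ for all $A, Z \in \D$. So $\sigma$ is an automorphism with $|\sigma(X)| = |X| - 1$.
\end{example}

Nor can closure under unions be dropped on the side of $K$, since $\PP_\fin(H)$ is isomorphic to the semigroup of singletons of $K := \PP_\fin(H)$.

\subsection*{Generalities}
Semigroups are non-empty and written multiplicatively; our reference for them is~\cite{CP}. We write $xA$ for $\{x\}A$ and $Ax$ for $A\{x\}$, and we read $a^0x$ as $x$. An element $a$ is \evid{left cancellative} if $x \mapsto ax$ is injective, and a semigroup is left cancellative if all its elements are. An element has \evid{finite order} if it has finitely many distinct powers, in which case one of them is idempotent. A semigroup is \evid{periodic} if all its elements have finite order.

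We use two facts without comment. First, in a left cancellative semigroup, every idempotent is a left identity, and $|XY| \ge |Y|$ whenever $X \ne \emptyset$. Second, if $\D \subseteq \PP(S)$ is admissible, then a set in $\D$ is a left identity of $\D$ if and only if all its elements are left identities of $S$. In particular, $\D$ is right zero if and only if $S$ is.

\section{Counting solutions}\label{sec:counting}

In this section, $S$ is a semigroup and $\D$ is an admissible subsemigroup of $\PP(S)$. For $A, X \in \D$, we set
\[
\nu_\D(A,X) := \bigl|\{Z \in \D : AZ = AX\}\bigr| \in \{1, 2, \ldots, \infty\},
\]
where all infinite cardinals are recorded as $\infty$. These numbers are invariant under isomorphisms. The first lemma requires no cancellativity.

\begin{lemma}\label{lem:monotone}
If $A, X, Y \in \D$ and $X \subseteq Y$, then $\nu_\D(A,X) \le \nu_\D(A,Y)$.
\end{lemma}

\begin{proof}
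Let $Z_1, \ldots, Z_m \in \D$ be distinct solutions of $AZ = AX$, and put $M := X \cup Z_1 \cup \cdots \cup Z_m$. Then $AM = AZ_i$ for each $i$. The sets $Z_i \cup (Y \setminus M)$ belong to $\D$, and they are distinct because their intersections with $M$ are. Moreover,
\[
A\bigl(Z_i \cup (Y \setminus M)\bigr) = AM \cup A(Y \setminus M) = AM \cup AY = AX \cup AY = AY.
\]
Thus $\nu_\D(A,Y) \ge m$.
\end{proof}

The next lemma is a one-sided form of the deletion argument in~\cite[Lemma~2.1]{LTW}.

\begin{lemma}\label{lem:deletion}
Let $A, B \in \D$, and suppose that $AZ = B$ has exactly two solutions in $\D$. Then these have the form $P$ and $P \cup \{x\}$, with $x \notin P$. If, in addition, $S$ is left cancellative and a set $Y \in \D$ has at least two elements $y$ with $xy \notin Py$, then $\nu_\D(A, PY) \ge 3$.
\end{lemma}

\begin{proof}
The union of the two solutions is a solution, so we can name them $P$ and $Q$ with $P \subsetneq Q$. Every set between $P$ and $Q$ is a solution too, and hence $Q = P \cup \{x\}$ for some $x$.

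Let $y \in Y$ satisfy $xy \notin Py$. The set $Z_y := QY \setminus \{xy\}$ contains $Py$, so it belongs to $\D$ and $Axy \subseteq APy \subseteq AZ_y$. It follows that $AZ_y = AQY = APY$. By left cancellativity, two distinct choices of $y$ give two distinct sets $Z_y$, and $QY$ is a third solution.
\end{proof}

Suppose now that $\D$ has a left cancellative element $C$. For $k \in S$, put $A_k := C \cup Ck \in \D$. Since $A_kZ = C(Z \cup kZ)$, we have
\begin{equation}\label{eq:tau}
\tau_k(X) := \nu_\D(A_k, X) = \bigl|\{Z \in \D : Z \cup kZ = X \cup kX\}\bigr|.
\end{equation}
So $A_k$ is a substitute for the set $\{1, k\}$ when $S$ has no identity. For monoids, counts like those below occur in \cite[Proposition~3.2]{Liu-Tri-groups} and \cite[Lemma~3.1]{DL}.

\begin{lemma}\label{lem:tau}
Suppose that $\D$ has a left cancellative element, and let $k, z \in S$.
\begin{enumerate}[label=\textup{(\roman*)}]
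\item\label{tau:1} If $kz \ne z$, then $2 \le \tau_k(\{z, kz, k^2z\}) < \infty$.
\item\label{tau:2} If $k^2z = kz \ne z$, then $\tau_k(\{z\}) = 2$, the solutions being $\{z\}$ and $\{z, kz\}$.
\item\label{tau:3} If $k$ has infinite order and $j \ge 1$, then $\tau_k(\{k^j\}) = \tau_k(\{k^j, k^{j+1}\}) = 1$. Moreover, $\tau_k(\{k^j, k^{j+2}\}) = 2$, the other solution being $\{k^j, k^{j+1}, k^{j+2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every set $Z$ counted in Eq.~\eqref{eq:tau} is contained in $X \cup kX$, so $\tau_k(X)$ is finite when $X$ is. In \ref{tau:1}, removing $kz$ from $X := \{z, kz, k^2z\}$ does not change $X \cup kX$, because $z$ remains, while $k^2z$ either remains or equals $kz$. In \ref{tau:2}, every non-empty $Z \subseteq \{z, kz\}$ has $kZ = \{kz\}$, and so it is a solution if and only if $z \in Z$.

For \ref{tau:3}, let $Z \cup kZ = \{k^j, \ldots, k^{j+n}\}$ with $n \ge 1$. As the powers of $k$ are distinct, we get
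\[
\{k^j, k^{j+n-1}\} \subseteq Z \subseteq \{k^j, \ldots, k^{j+n-1}\}.
\]
It remains to take $n = 1, 2, 3$.
\end{proof}

The last lemma of the section will only be needed for infinite sets.

\begin{lemma}\label{lem:perturbation}
Let $S$ be left cancellative, and let $A, F, X \in \D$ with $A$ and $F$ finite. If $\nu_\D(A,X) = 1$, then $\nu_\D(A, X \cup F) < \infty$.
\end{lemma}

\begin{proof}
By left cancellativity, the sets
\[
F_1 := \{w \in S : Aw \cap AF \ne \emptyset\}
\quad\text{and}\quad
F_2 := \{w \in S : Aw \cap AF_1 \ne \emptyset\}
\]
are finite. Let $AW = A(X \cup F)$ with $W \in \D$. If $w \in W \setminus F_1$, then $A(X \cup \{w\}) = AX$, which forces $w \in X$. Thus $W \subseteq X \cup F_1$.

Next, suppose that $x \in X$ lies neither in $W$ nor in $F_2$. Then $Ax \subseteq AW \subseteq A(X \setminus \{x\}) \cup AF_1$, and $Ax$ is disjoint from $AF_1$. So $X \setminus \{x\}$ is non-empty and solves $AZ = AX$, a contradiction. Therefore $X \setminus F_2 \subseteq W \subseteq X \cup F_1$, which leaves finitely many choices for $W$.
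\end{proof}

\section{Main result}\label{sec:main-result}

In the next three propositions, $H$ is a left cancellative semigroup, $K$ is an arbitrary semigroup, $\D \subseteq \PP(H)$ and $\E \subseteq \PP(K)$ are admissible, and $\Phi \colon \D \to \E$ is an isomorphism with inverse $\Psi$. Fix $h \in H$. Since $\{h\}$ is left cancellative in $\D$, the set $C := \Phi(\{h\})$ is left cancellative in $\E$. We use it to define $A_k \in \E$ and $\tau_k$ for every $k \in K$, as in Eq.~\eqref{eq:tau}. Thus
\[
\nu_\D(\Psi(A_k), X) = \tau_k(\Phi(X)), \qquad\text{for all } X \in \D.
\]
Our aim is to show that $\Psi$ maps singletons to singletons.

\begin{proposition}\label{prop:infinite-order}
If $k \in K$ has infinite order, then $\Psi(\{k\})$ is a singleton.
\end{proposition}

\begin{proof}
Put $Y := \Psi(\{k\})$ and $A := \Psi(A_k)$, and suppose that $|Y| \ge 2$. By Lemmas~\ref{lem:tau}\ref{tau:3} and~\ref{lem:deletion}, the sets $\Psi(\{k, k^3\})$ and $\Psi(\{k, k^2, k^3\})$ are, in some order, of the form $P$ and $P \cup \{x\}$, and they are the only solutions of $AZ = AP$. Also, $\nu_\D(A, PY) = \tau_k(\{k^2, k^4\}) = 2$. The second part of Lemma~\ref{lem:deletion} then yields an element $y \in Y$ with $xy \in Py$, that is, $(P \cup \{x\})y = Py$. Applying $\Phi$ and setting $W := \Phi(\{y\})$, we obtain
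\begin{equation}\label{eq:absorb}
k^2W \subseteq kW \cup k^3W.
\end{equation}

Put $V := \{k, k^2\}W$. Lemma~\ref{lem:monotone}, applied in $\D$ to the inclusions $\{y\} \subseteq Y$ and $\Psi(\{k,k^2\})y \subseteq \Psi(\{k,k^2\})Y$, gives
\[
\tau_k(W) \le \tau_k(\{k\}) = 1
\quad\text{and}\quad
\tau_k(V) \le \tau_k(\{k^2, k^3\}) = 1.
\]
The same lemma, now applied in $\E$, shows that
\begin{equation}\label{eq:rigid}
\tau_k(Z) = 1 \text{ for every non-empty subset } Z \text{ of } W \text{ or of } V.
\end{equation}

We claim that $kw = w$ for all $w \in W$. Suppose instead that $kw \ne w$. Since $w \in W$ and $kw \in V$, Eq.~\eqref{eq:rigid} and Lemma~\ref{lem:tau}\ref{tau:2} give first $k^2w \ne kw$ and then $k^3w \ne k^2w$. If $k^2w \in kW$, set $z := kw$. Otherwise, Eq.~\eqref{eq:absorb} provides $z \in kW$ with $k^2z = k^2w$. In both cases $\{z, kz, k^2z\} \subseteq V$. Moreover $kz \ne z$, because $k^2w$ equals $kz$ or $k^2z$ and is not fixed by $k$. By Lemma~\ref{lem:tau}\ref{tau:1}, this contradicts Eq.~\eqref{eq:rigid}.

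Hence $kW = W$, which means that $Yy = \{y\}$. In particular, $y$ is idempotent, and so it is a left identity of $H$. For $u \in Y$ and $v \in H$, we then have $uv = uyv = yv = v$. Thus $Y^2 = Y$ and $k^2 = k$, although $k$ has infinite order.
\end{proof}

\begin{proposition}\label{prop:left-identity}
Every idempotent $e \in K$ is a left identity of $K$.
\end{proposition}

\begin{proof}
Put $A := \Psi(A_e)$, and define $T \colon \D \to \D$ by $T(Z) := \Psi(\Phi(Z) \cup e\Phi(Z))$. Then $T \circ T = T$ and $hT(Z) = AZ$. By left cancellativity,
\[
T(Z) = \{u \in H : hu \in AZ\} = \bigcup_{v \in Z} T(\{v\}).
\]

Suppose that $ez \ne z$ for some $z \in K$, and put $V := \Psi(\{z, ez\})$. By Lemma~\ref{lem:tau}\ref{tau:2}, the equation $T(Z) = V$, or equivalently $AZ = hV$, has exactly two solutions, and $V$ is one of them. By Lemma~\ref{lem:deletion}, the solutions are $M$ and $M \setminus \{x\}$ for some $M \in \D$ and $x \in M$. In particular, $T(M) = V \subseteq M$.

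Let $v \in M$ and $u \in T(\{v\})$ with $u \ne v$. Then $u \in M$ and $T(\{u\}) \subseteq T(T(\{v\})) = T(\{v\})$. So $M \setminus \{u\}$ is a solution, and $u = x$. This proves that $T(\{v\}) \subseteq \{v, x\}$ for all $v \in M$. Taking $v = x$, we find that $T(\{x\}) = \{x\}$, that is, $ax = hx$ for all $a \in A$.

Now $x \in T(M) = T(M \setminus \{x\})$, so $hx = av$ for some $a \in A$ and some $v \ne x$. But then $av = ax$, contradicting left cancellativity.
\end{proof}

\begin{proposition}\label{prop:finite-order}
If $H$ is not right zero and $t \in K$ has finite order, then $\Psi(\{t\})$ is a singleton.
\end{proposition}

\begin{proof}
Let $e = t^m$ be idempotent, and put $Y := \Psi(\{e\}) = \Psi(\{t\})^m$. Since $|\Psi(\{t\})| \le |Y|$, it suffices to show that $|Y| = 1$. By Proposition~\ref{prop:left-identity}, $e$ is a left identity of $K$, and so $Y$ consists of left identities of $H$.

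As $H$ is not right zero, neither is $K$. Choose $k \in K$ that is not a left identity. Then $ke \ne e$, for otherwise $kz = kez = z$ for all $z \in K$. Put $B := \{e, k, k^2\}$ and $n := \tau_k(Be)$. By Lemma~\ref{lem:tau}\ref{tau:1}, we have $2 \le n < \infty$.

Let $e'$ be any left identity of $K$. A solution $Z$ of $Z \cup kZ = Be \cup kBe$ lies in $Ke$, so that $Ze'e = Z$. Hence $Z \mapsto Ze'$ maps these solutions injectively to solutions of $Z \cup kZ = Be' \cup kBe'$, and $\tau_k(Be') \ge n$.

Put $A := \Psi(A_k)$ and $L := \Psi(B)$, and let $f \in Y$. The set $\Phi(\{f\})$ is a left identity of $\E$, so it contains a left identity $e'$ of $K$. By Lemma~\ref{lem:monotone},
\[
\nu_\D(A, Lf) = \tau_k(B\Phi(\{f\})) \ge \tau_k(Be') \ge n.
\]
Every solution of $AZ = ALf$ is contained in $Hf$, because $az \in Hf$ implies $azf = az$ and hence $zf = z$.

Suppose that $Y$ has two distinct elements $f_1$ and $f_2$. Then $Hf_1$ and $Hf_2$ are disjoint, since a common element $z$ would satisfy $zf_1 = z = zf_2$. The unions $Z_1 \cup Z_2$ with $AZ_i = ALf_i$ therefore give at least $n^2$ solutions of $AZ = AL\{f_1, f_2\}$. Using Lemma~\ref{lem:monotone} once more, we arrive at
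\[
n^2 \le \nu_\D(A, L\{f_1, f_2\}) \le \nu_\D(A, LY) = \tau_k(Be) = n,
\]
which is impossible.
\end{proof}

\begin{theorem}\label{thm:singletons}
Let $H$ be a left cancellative semigroup that is not right zero, let $K$ be any semigroup, and let $\D \subseteq \PP(H)$ and $\E \subseteq \PP(K)$ be admissible. For every isomorphism $\Phi \colon \D \to \E$, there is an isomorphism $\phi \colon H \to K$ such that $\Phi(\{x\}) = \{\phi(x)\}$ for all $x \in H$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:infinite-order} and~\ref{prop:finite-order}, $\Phi^{-1}$ maps singletons to singletons. So $K$ embeds into $H$ and is left cancellative. It is not right zero, because $\E \cong \D$ is not. We may thus exchange the roles of $H$ and $K$ and conclude that $\Phi$ maps singletons to singletons as well.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $H$ be a left or right cancellative semigroup, and let $K$ be any semigroup.
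\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\PP_\fin(H) \cong \PP_\fin(K)$, then $H \cong K$.
\item If $\PP(H) \cong \PP(K)$ and $H$ is not an infinite left or right zero semigroup, then $H \cong K$.
\item If $H$ is an infinite left (resp., right) zero semigroup, then $\PP(H) \cong \PP(K)$ if and only if $K$ is left (resp., right) zero and $2^{|H|} = 2^{|K|}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Passing to opposite semigroups if necessary, we may assume that $H$ is left cancellative. By Theorem~\ref{thm:singletons}, only the case where $H$ is right zero remains, and then either isomorphism forces $K$ to be right zero. Two right zero semigroups are isomorphic exactly when they have the same cardinality. It now suffices to note that $|\PP_\fin(H)| = |\PP(H)| = 2^{|H|} - 1$ for finite $H$, while $|\PP_\fin(H)| = |H|$ and $|\PP(H)| = 2^{|H|}$ for infinite $H$.
\end{proof}

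\section{Preserving cardinalities}\label{sec:cardinalities}

Theorem~\ref{thm:singletons} allows us to identify $K$ with $H$. Accordingly, until Theorem~\ref{thm:cardinalities} we let $H$ be a left cancellative semigroup, $\D$ and $\E$ be admissible subsemigroups of $\PP(H)$, and $X \mapsto X'$ be an isomorphism $\D \to \E$ that \emph{fixes every singleton}. Whatever we prove for this map also holds for its inverse.

We begin with the tools for non-periodic $H$. Given $a \in H$, call a set $X \subseteq H$ \evid{$a$-sparse} if the map $(i,x) \mapsto a^ix$ is injective on $\{0, 1, \ldots, 11\} \times X$.

\begin{lemma}\label{lem:sparse-exists}
If $H$ is not periodic, then every finite set $F \subseteq H$ is $a$-sparse for some $a \in H$ of infinite order.
\end{lemma}

\begin{proof}
After enlarging $F$, we may assume that it has elements of infinite order. Among these, choose $b$ such that the right ideal $\{b\} \cup bH$ is minimal under inclusion. Suppose that $b^mx = x$ for some $x \in F$ and $m \ge 1$. Then $x \in bH$, and we claim that $b \in \{x\} \cup xH$. If $x$ has infinite order, this follows from minimality. Otherwise, it holds because a power of $x$ is a left identity. The claim gives $b^mb = b$, a contradiction.

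Hence, for each $x \in F$, the elements $x, bx, b^2x, \ldots$ are distinct. So there is $N \ge 1$ such that $b^dF \cap F = \emptyset$ for all $d \ge N$. By left cancellativity, $F$ is $b^N$-sparse.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $a \in H$ have infinite order, let $X \in \D$ be $a$-sparse, and let $Y$ be a non-empty subset of $X'$ such that $\{y\}$ is $a$-sparse for every $y \in Y$. Assume either that $X$ is finite, or that $F'$ is finite for every finite $F \in \D$. Then $|Y| \le |X|$.
\end{lemma}

\begin{proof}
Put
\[
T := \{a, a^2\}, \quad P := \{a, a^3\}, \quad Q := \{a, a^2, a^3\}, \quad B := \{a, a^4\}.
\]
After cancelling $a$, the equation $TZ = TQX$ reads $Z \cup aZ = \{a, \ldots, a^4\}X$. Since $X$ is $a$-sparse, its solutions are exactly the sets
\[
Z_U := PX \cup a^2U, \qquad\text{where } \emptyset \subseteq U \subseteq X.
\]
We claim that
\begin{equation}\label{eq:test}
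\nu_\D(P, BZ_U) = 4^{|U|},
\end{equation}
the right-hand side being $\infty$ for infinite $U$. Indeed, $BZ_U = \{a^ix : x \in X,\ i \in I_x\}$, where $I_x = \{2, 4, 5, 7\}$ for $x \notin U$ and $I_x = \{2, \ldots, 7\}$ for $x \in U$. The equation $PZ = PBZ_U$ is equivalent to $Z \cup a^2Z = BZ_U \cup a^2BZ_U$. By sparseness, its solutions are the sets $\{a^jx : x \in X,\ j \in J_x\}$ such that
\[
J_x \cup (J_x + 2) = I_x \cup (I_x + 2), \qquad\text{for every } x \in X.
\]
Treating even and odd exponents separately, we find one choice of $J_x$ when $x \notin U$, and $2 \cdot 2$ choices when $x \in U$. This proves Eq.~\eqref{eq:test}.

Let $y \in Y$. Apply Eq.~\eqref{eq:test} with $U = \emptyset$, and then with both $X$ and $U$ replaced by $\{y\}$. Since $\{y\}' = \{y\}$, we get
\begin{equation}\label{eq:two-tests}
\nu_\E(P', B'P'X') = 1
\quad\text{and}\quad
\nu_\E(P', B'Q'y) = 4.
\end{equation}
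By Lemma~\ref{lem:monotone}, it follows that $Q'y \not\subseteq P'X'$, and in particular $Q' \not\subseteq P'$. On the other hand, $P$ and $Q$ are the only solutions of $TZ = TQ$, by Lemma~\ref{lem:tau}\ref{tau:3}. So Lemma~\ref{lem:deletion} gives $Q' = P' \cup \{p\}$ for some $p \in H$, and we conclude that $py \notin P'X'$ for all $y \in Y$.

Consequently, the sets $W_V := P'X' \cup pV$ with $V \subseteq Y$ are pairwise distinct. They lie between $P'X'$ and $Q'X'$, so they belong to $\E$ and solve $T'W = T'Q'X'$. There is thus an injection $u$ from the subsets of $Y$ to the subsets of $X$ such that $W_V = (Z_{u(V)})'$. If $X$ is finite, this proves that $|Y| \le |X|$.

If $X$ is infinite, then $P'$ and $B'$ are finite by hypothesis. By Eq.~\eqref{eq:two-tests} and Lemma~\ref{lem:perturbation}, we have $\nu_\E(P', B'W_{\{y\}}) < \infty$ for every $y \in Y$. Hence $u(\{y\})$ is finite, by Eq.~\eqref{eq:test}. As $X$ has only $|X|$ finite subsets, we again obtain $|Y| \le |X|$.
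\end{proof}

For periodic $H$, we need two facts about finite groups. The first may well be known.

\begin{lemma}\label{lem:finite-group}
If $U$ is a finite group, then every automorphism of $\PP(U)$ preserves cardinalities.
\end{lemma}

\begin{proof}
For $X, Y \in \PP(U)$, write $X \preceq Y$ if $XZ = U$ implies $YZ = U$ for all $Z \in \PP(U)$. Since $U$ is the zero of $\PP(U)$, this relation is invariant under automorphisms.

If $Y$ contains a left translate of $X$, then $X \preceq Y$. The converse is clear when $Y = U$. If $X \preceq Y \ne U$, put $Z := U \setminus Y^{-1}$. Then $1 \notin YZ$, so some $g \in U$ is missing from $XZ$, and this means that $g^{-1}X \subseteq Y$. Thus $X \preceq Y$ if and only if $Y$ contains a left translate of $X$. It follows that $|X|$ is the largest $n$ for which there is a chain $X_1 \preceq \cdots \preceq X_n = X$ with $X_{i+1} \not\preceq X_i$ for all $i < n$.
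\end{proof}

\begin{lemma}\label{lem:lists}
Let $V$ be a proper subgroup of a finite abelian group $U$, and write $\nu$ for $\nu_{\PP(U)}$. Suppose that $S_1, \ldots, S_m, R_1, \ldots, R_n \in \PP(V)$ satisfy
\[
\prod_{i=1}^m \nu(A, S_i) = \prod_{j=1}^n \nu(A, R_j), \qquad\text{for all } A \in \PP(U).
\]
Then $\sum_i |S_i| = \sum_j |R_j|$.
\end{lemma}

\begin{proof}
For $A = U$, every factor equals $2^{|U|} - 1 > 1$. So $m = n$, and we are done if $V$ is trivial. Assume that $|V| \ge 2$. Whenever some $S_i$ is a translate of some $R_j$, remove both from the lists; this affects neither the hypothesis nor the conclusion. It suffices to show that nothing is left in the end.

Otherwise, let $S$ be a remaining set of least size. By symmetry, we may assume that it is in the first list. Take $A := U \setminus S^{-1}$. For $Z \in \PP(U)$ and $g \in U$, we have $g \notin AZ$ if and only if $Z \subseteq gS$. Hence every remaining set $Z$ that is not a translate of $S$ has $AZ = U$, and contributes the factor $\nu(A,U)$. This applies to the whole second list. The translates of $S$ contribute $\nu(A,S)$, so the two products can only agree if $\nu(A,S) = \nu(A,U)$.

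However, every solution of $AZ = AS$ is contained in $S$, because $1 \notin AS$. On the other hand, $AZ = U$ whenever $Z$ meets two cosets of $V$. Therefore
\[
\nu(A,S) \le 2^{|V|} - 1 < \bigl(2^{|V|} - 1\bigr)^2 \le \nu(A,U),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $H = G \times R$, where $G$ is an infinite periodic group and $R$ is a right zero semigroup. Identify $G$ with $G \times \{r\}$ for a fixed $r \in R$. Then $U' = U$ for every subgroup $U$ of $G$ that belongs to $\D$, and $|X'| = |X|$ for every finite $X \in \D$.
\end{proposition}

\begin{proof}
Let $e$ be the identity of $G$. Then $e$ is a left identity of $H$, we have $He = G$, and $G$ acts freely on $H$ by left multiplication. If $U \in \D$ is a subgroup of $G$, then $U'e = U' = U'U'$. So $U'$ is a subsemigroup of the periodic group $G$, and hence a subgroup. For $g \in G$, the equalities $gU = U$ and $gU' = U'$ are equivalent. Thus $U' = U$.

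Let $U$ be a finite subgroup of $G$. A non-empty set $Z \subseteq H$ is contained in $U$ if and only if $UZ = U$. So $Z \mapsto Z'$ restricts to an automorphism of $\PP(U)$, which preserves cardinalities by Lemma~\ref{lem:finite-group}. Moreover, any $X \in \D$ can be written as $\bigcup_i S_ix_i$, where the elements $x_i \in X$ lie in distinct $U$-orbits and $S_i \in \PP(U)$. For $A \in \PP(U)$, the equation $AZ = AX$ can be solved in each orbit separately, and hence
\begin{equation}\label{eq:product}
\nu_\D(A,X) = \prod_i \nu_{\PP(U)}(A, S_i).
\end{equation}
The same formula holds in $\E$. In particular, for non-trivial $U$, the set $X$ is finite if and only if $\nu_\D(U,X) = \nu_\E(U,X')$ is finite, if and only if $X'$ is finite.

Now fix a finite $X \in \D$. As the action is free, the set
\[
F := \{g \in G : gX \cap X \ne \emptyset \text{ or } gX' \cap X' \ne \emptyset\}
\]
is finite. The group $G$ has infinitely many cyclic subgroups, so we can choose one, say $U$, that is not generated by a subset of $F$. Then $U \cap F$ generates a proper subgroup $V$ of $U$.

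Decompose $X$ and $X'$ along the $U$-orbits as above. By the definition of $F$, all the subsets of $U$ that occur are contained in $V$. Since $Z \mapsto Z'$ permutes $\PP(V)$, the decompositions take the form
\[
X = \bigcup_i S_ix_i
\quad\text{and}\quad
X' = \bigcup_j R_j'y_j, \qquad\text{with } S_i, R_j \in \PP(V).
\]
For every $A \in \PP(U)$, Eq.~\eqref{eq:product} yields
\[
\prod_i \nu_{\PP(U)}(A, S_i) = \nu_\E(A', X') = \prod_j \nu_{\PP(U)}(A', R_j') = \prod_j \nu_{\PP(U)}(A, R_j).
\]
By Lemma~\ref{lem:lists}, we conclude that $|X| = \sum_i |S_i| = \sum_j |R_j| = \sum_j |R_j'| = |X'|$.
\end{proof}

We can now put the two cases together.

\begin{theorem}\label{thm:cardinalities}
Let $H$ be a left cancellative semigroup, let $K$ be any semigroup, and let $\Phi \colon \D \to \E$ be an isomorphism between admissible subsemigroups of $\PP(H)$ and $\PP(K)$.
\begin{enumerate}[label=\textup{(\roman*)}]
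\item\label{card:1} Suppose that $H$ is not isomorphic to the direct product of a finite group and a right zero semigroup with at least two elements. Then $|\Phi(X)| = |X|$ whenever $X$ or $\Phi(X)$ is finite. In particular, $\Phi$ restricts to an isomorphism $\PP_\fin(H) \to \PP_\fin(K)$.
\item\label{card:2} Suppose that $H$ is cancellative. If $\D = \PP(H)$ and $\E = \PP(K)$, or if $H$ is not periodic, then $|\Phi(X)| = |X|$ for every $X \in \D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $|H| = 1$ is trivial. In all other cases, the hypotheses imply that $H$ is not right zero. By Theorem~\ref{thm:singletons}, we may assume that $K = H$ and that $\Phi$ fixes every singleton. We write $X' = \Phi(X)$.

\ref{card:1} By symmetry, it is enough to prove that $|X'| \le |X|$ for finite $X$. Suppose that $H$ is not periodic, and let $Y$ be a non-empty finite subset of $X'$. By Lemma~\ref{lem:sparse-exists}, the set $X \cup Y$ is $a$-sparse for some $a$ of infinite order, and so $|Y| \le |X|$ by Lemma~\ref{lem:sparse}. As $Y$ was arbitrary, $|X'| \le |X|$.

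If $H$ is periodic, then every $x \in H$ has a power that is a left identity, and hence $xH = H$. A left cancellative semigroup with this property is the direct product of a group $G$ and a right zero semigroup \cite[Theorem~1.27]{CP}. If $G$ is infinite, we apply Proposition~\ref{prop:periodic}. If $G$ is finite, then $H \cong G$ by hypothesis, and we apply Lemma~\ref{lem:finite-group}.

\ref{card:2} A cancellative semigroup satisfies the hypothesis of \ref{card:1}. So, again by symmetry, it is enough to prove that $|X'| \le |X|$ when $X$ and $X'$ are infinite.

If $H$ is periodic, then it is an infinite group and $\D = \PP(H)$. The subgroup $L$ generated by $X$ satisfies $|L| = |X|$ and $LX = L$. By Proposition~\ref{prop:periodic}, we get $LX' = L$, and hence $X' \subseteq L$.

Otherwise, let $a \in H$ have infinite order. By cancellativity, the map $x \mapsto ax$ is injective and has no periodic points. In particular, every singleton is $a$-sparse. Moreover, $H$ splits into copies of $\{0, 1, 2, \ldots\}$ and of $\mathbb Z$, on each of which $a$ acts as $n \mapsto n+1$. Within these copies, the set
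\[
M := \{a^ix : x \in X,\ 0 \le i \le 35\} \in \D
\]
is a disjoint union of maximal intervals, each having at least $36$ points.

Each maximal interval is a union of intervals $[z, z+23]$ whose starting points are at least $12$ apart. For an infinite interval, use steps of length $12$. For a finite interval $[s,t]$, go from $s$ to $t - 23$ in steps of length between $12$ and $23$, which is possible because $t - 23 - s \ge 12$. Starting points in different maximal intervals of the same copy are more than $23$ apart. The set $Z \subseteq M$ of all starting points is therefore $a$-sparse, and
\[
C_1Z = aM = C_2X, \qquad\text{where } C_1 := \{a, \ldots, a^{24}\} \text{ and } C_2 := \{a, \ldots, a^{36}\}.
\]

By \ref{card:1}, the sets $C_1'$ and $C_2'$ are finite. Left multiplication by a non-empty finite set preserves finiteness and does not change the cardinality of an infinite set. So $C_1Z = C_2X$ gives $|Z| = |X|$, and $C_1'Z' = C_2'X'$ gives $|Z'| = |X'|$. Finally, Lemma~\ref{lem:sparse} shows that $|Z'| \le |Z|$, and thus $|X'| \le |X|$.
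\end{proof}

\end{document}
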